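# Complete η-Einstein contact metrics with integrable CR structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedulli and Vezzoni showed that the α-Einstein condition forces certain SU(2)-structures on 5-manifolds to be Sasaki–Einstein. We sharpen this rigidity and extend it to all odd dimensions at least five. A complete contact metric manifold with integrable CR structure and $J$-invariant Ricci tensor is Sasakian, or is locally the unit tangent bundle of a space form. In particular, complete Einstein metrics in this class are Sasaki–Einstein. Completeness is necessary: we construct non-Sasakian Einstein examples in each of these dimensions. In dimension five we also classify the Einstein metrics locally.

## 1. Introduction

A *CR contact metric manifold* is a connected strictly pseudoconvex CR manifold $M^{2n+1}$ with a contact form $\theta$, Reeb field $T$, complex structure $J$ (extended by $JT=0$), and metric
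$$g=\theta^2+\tfrac12\,d\theta(\cdot,J\cdot).$$
Throughout, $n\ge2$. The manifold is Sasakian exactly when its pseudohermitian torsion vanishes. It is *η-Einstein* (α-Einstein in [BV]) if
$$\operatorname{Ric}=\lambda g+\lambda'\,\theta\otimes\theta$$
for some functions $\lambda,\lambda'$. Every contact-hypo SU(2)-structure is a CR contact metric structure. When it is η-Einstein, the torsion function $f_{23}$ of [BV] satisfies $\lambda=2f_{23}-2$ (see §2).

### Previous results

Bedulli and Vezzoni express the Ricci tensor of an SU(2)-structure through its torsion [BV, Theorem 3.8]. From this identity they deduce a rigidity theorem: an α-Einstein structure is Sasaki–Einstein if it is double-hypo, or if its cone is symplectic half-flat [BV, Proposition 4.3, Corollary 4.4]. Both cases reduce to contact-hypo structures with $f_{23}=3$ and one further torsion form equal to zero. It is this rigidity theorem that we improve.

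De Andrés, Fernández, Fino and Ugarte [AFFU] treated left-invariant contact-hypo structures on solvable Lie groups. Boyer and Galicki [BG] proved that compact Einstein K-contact manifolds are Sasakian. The corresponding question for general contact metrics is discussed in [ADM].

The strongest previous result that I know is due to Cappelletti-Montano [CM]: *a compact Einstein CR contact metric manifold of dimension at least five is Sasakian.* By Myers' theorem, he obtains the same conclusion for complete metrics with positive Einstein constant.

Non-Sasakian η-Einstein examples occur among the $(\kappa,\mu)$-spaces of [BKP]. For $p>0$, let $U_{n,p}$ be the unit tangent bundle of an $(n+1)$-dimensional space form of curvature $n-p$, with the structure (2.7) below. It is η-Einstein, with
$$\lambda=2n^2-2,\qquad \operatorname{Ric}(T,T)=2n-2p^2,$$
and it is compact when the space form is.

### New results

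**Theorem A.** *Let $M^{2n+1}$, $n\geq 2$, be a complete CR contact metric manifold. Its Ricci operator commutes with $J$ if and only if $M$ is Sasakian or is locally isomorphic to some $U_{n,p}$. In particular:*

1. *If $M$ is η-Einstein, it is Sasakian or locally isomorphic to some $U_{n,p}$.*
2. *If $M$ is Einstein, it is Sasaki–Einstein, and hence compact.*

This extends [CM] in two directions. Compactness is replaced by completeness, with no assumption on the sign of the curvature. The Einstein condition is replaced by $J$-invariance of the Ricci tensor, a condition classified in dimension three in [BKS].

**Theorem B.** *For every $n\ge2$ and $p>0$ there are explicit non-Sasakian η-Einstein CR contact metric manifolds of dimension $2n+1$ with $\lambda=2n-2$ and $\operatorname{Ric}(T,T)=2n-2p^2$. For $p=1$ they are Einstein, with $\operatorname{Ric}=(2n-2)g$. For $n=2$ they are contact-hypo.*

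Thus completeness cannot be dropped from Theorem A, and the local version of the theorem of [CM] is false.

**Theorem C.** *Let $M^5$ be a non-Sasakian η-Einstein CR contact metric manifold, not necessarily complete. Then $\lambda=2$ or $\lambda=6$. If $M$ is Einstein, then $\operatorname{Ric}=2g$, and a dense open subset of $M$ is locally isomorphic to the example of Theorem B with $n=2$, $p=1$.*

In the language of [BV], **an α-Einstein contact-hypo structure is Sasakian unless $f_{23}=2$ or $f_{23}=4$**. Both exceptions occur, by Theorem B and the spaces $U_{2,p}$.

All three theorems concern integrable CR structures. The question in [ADM] for non-integrable ones is not addressed.

To prove Theorem A we show that the eigenbundles of the torsion with nonzero eigenvalue are integrable. Their leaves satisfy the Gauss and Codazzi equations of centroaffine hypersurfaces. On each leaf we then adapt Calabi's argument for elliptic affine spheres [Ca], using a weighted Myers estimate in the manner of Qian [Q].

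## 2. The Ricci tensor

Choose a local $(1,0)$-frame $Z_\alpha$ with dual coframe $\theta^\alpha$ such that
$$d\theta=i\theta^\alpha\wedge\theta^{\bar\alpha},\qquad g=\theta^2+\sum|\theta^\alpha|^2 .$$
Repeated indices are summed. Indices after a comma denote derivatives for the Tanaka–Webster connection $\nabla$, with $0$ standing for $T$. The connection matrix $\omega$ is skew-Hermitian, and the structure equations are [W; L, §2]
$$d\theta^\beta=\theta^\alpha\wedge\omega_{\alpha\beta}+\bar A_{\beta\gamma}\,\theta\wedge\theta^{\bar\gamma},\tag{2.1}$$
$$\begin{aligned}d\omega_{\alpha\beta}-\omega_{\alpha\gamma}\wedge\omega_{\gamma\beta}={}&R_{\alpha\bar\beta\gamma\bar\delta}\,\theta^\gamma\wedge\theta^{\bar\delta}+\big(A_{\alpha\gamma,\bar\beta}\theta^\gamma-\overline{A_{\beta\gamma,\bar\alpha}}\,\theta^{\bar\gamma}\big)\wedge\theta\\&-iA_{\alpha\gamma}\theta^\gamma\wedge\theta^\beta+i\bar A_{\beta\gamma}\theta^{\bar\alpha}\wedge\theta^{\bar\gamma}.\end{aligned}\tag{2.2}$$
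The torsion $A_{\alpha\beta}$ and its derivative $A_{\alpha\beta,\gamma}$ are totally symmetric. The curvature $R$ is symmetric in its unbarred indices and in its barred indices, and we put $R_{\gamma\bar\delta}=R_{\alpha\bar\alpha\gamma\bar\delta}$.

We also use the commutation rules [L; LW, Proposition 3]
$$\begin{aligned}\sigma_{\alpha,0\gamma}-\sigma_{\alpha,\gamma0}&=A_{\gamma\rho}\sigma_{\alpha,\bar\rho}-A_{\alpha\gamma,\bar\rho}\sigma_\rho,\\ \sigma_{\alpha,0\bar\gamma}-\sigma_{\alpha,\bar\gamma0}&=\bar A_{\gamma\rho}\sigma_{\alpha,\rho}+\overline{A_{\rho\gamma,\bar\alpha}}\,\sigma_\rho.\end{aligned}\tag{2.3}$$
For a tensor with several unbarred indices, the last term occurs once for each index.

The next formulas are standard. We include the derivation to fix the constants.

**Lemma 2.1.** *With $|A|^2=\sum|A_{\alpha\beta}|^2$, the Ricci tensor of $g$ is given by*
$$\operatorname{Ric}(Z_\alpha,\bar Z_\beta)=R_{\alpha\bar\beta}-\delta_{\alpha\beta},\qquad \operatorname{Ric}(Z_\alpha,Z_\beta)=inA_{\alpha\beta}-\tfrac12A_{\alpha\beta,0},$$
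$$\operatorname{Ric}(Z_\alpha,T)=A_{\alpha\beta,\bar\beta},\qquad \operatorname{Ric}(T,T)=2n-2|A|^2 .$$

*Proof.* Define a real endomorphism $\tau$ by $\tau Z_\alpha=A_{\alpha\beta}\bar Z_\beta$ and $\tau T=0$, and put $N=J+\tau$. The Levi-Civita connection is
$$D_XY=\nabla_XY+\theta(Y)NX+\theta(X)JY-g(NX,Y)T .$$
For horizontal $X,Y,Z$ this gives
$$\begin{aligned}R^D(X,Y)Z&\equiv R^\nabla(X,Y)Z-g(NY,Z)NX+g(NX,Z)NY+2g(JX,Y)JZ \pmod T,\\ R^D(X,Y)T&=(\nabla_X\tau)Y-(\nabla_Y\tau)X,\\ R^D(X,T)T&=-(\nabla_T\tau+2J\tau+N^2)X .\end{aligned}$$
Taking traces gives the two formulas involving $T$, and also
$$\operatorname{Ric}(Y,Z)=\operatorname{Ric}^\nabla(Y,Z)-2g(Y,Z)-g((\nabla_T\tau+2J\tau)Y,Z).$$
By (2.2), $\operatorname{Ric}^\nabla(Z_\alpha,\bar Z_\beta)=R_{\alpha\bar\beta}$ and $\operatorname{Ric}^\nabla(Z_\alpha,Z_\beta)=i(n-1)A_{\alpha\beta}$. Since $g(Z_\alpha,\bar Z_\beta)=\frac12\delta_{\alpha\beta}$, the other two formulas follow. ∎

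Hence the Ricci operator commutes with $J$ if and only if
$$A_{\alpha\beta,0}=2inA_{\alpha\beta},\qquad A_{\alpha\beta,\bar\beta}=0.\tag{2.4}$$
The metric is η-Einstein if and only if, in addition,
$$R_{\alpha\bar\beta}=r\delta_{\alpha\beta},\qquad\text{and then }\lambda=2r-2.\tag{2.5}$$
The trace of (2.2) is
$$d\operatorname{tr}\omega=R_{\gamma\bar\delta}\,\theta^\gamma\wedge\theta^{\bar\delta}+2i\operatorname{Im}(A_{\gamma\alpha,\bar\alpha}\theta^\gamma)\wedge\theta.\tag{2.6}$$
In the η-Einstein case this reads $d\operatorname{tr}\omega=-ir\,d\theta$. Then $dr\wedge d\theta=0$, so $r$ is constant because $n\ge2$.

**Lemma 2.2.** *Let $(\theta,\theta^\alpha,\theta^{\bar\alpha})$ be a coframe with $d\theta=i\theta^\alpha\wedge\theta^{\bar\alpha}$. Suppose that $\Psi=\theta\wedge\theta^1\wedge\dots\wedge\theta^n$ is closed. Then the coframe defines a CR contact metric structure, and*
$$\operatorname{tr}\omega=-if\theta,\qquad R_{\alpha\bar\beta}=f\delta_{\alpha\beta}$$
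*for a real function $f$. If $f$ is constant, then $A_{\alpha\beta,\bar\beta}=0$.*

*Proof.* The kernel of the closed form $\Psi$ is spanned by the $\bar Z_\alpha$ and is involutive, so the CR structure is integrable. By (2.1),
$$d\Psi=\theta\wedge\operatorname{tr}\omega\wedge\theta^1\wedge\dots\wedge\theta^n.$$
So the imaginary form $\operatorname{tr}\omega$ has no $\theta^{\bar\alpha}$-components, and it is therefore a multiple of $\theta$. Now apply (2.6). ∎

A contact-hypo structure satisfies $d\alpha=-2\omega_1$ and $d(\alpha\wedge(\omega_2+i\omega_3))=0$. Lemma 2.2 applies with $\theta=-\alpha$ and $\theta^1\wedge\theta^2=\omega_2+i\omega_3$. Comparing the expressions for $d(\theta^1\wedge\theta^2)$ gives $f=f_{23}$.

**The spaces $U_{n,p}$.** On the orthonormal frame bundle of a space form of dimension $n+1$ and curvature $n-p$ we have
$$de^I=e^K\wedge\phi_{KI},\qquad d\phi_{IK}=\phi_{IL}\wedge\phi_{LK}-(n-p)\,e^I\wedge e^K\qquad(0\le I,K,L\le n).$$
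Put
$$\theta=\frac{e^0}{\sqrt{n+p}},\qquad \theta^\alpha=\frac{1+i}{2}\Big(e^\alpha-\frac{i\,\phi_{0\alpha}}{\sqrt{n+p}}\Big).\tag{2.7}$$
Then $d\theta=i\theta^\alpha\wedge\theta^{\bar\alpha}$ and
$$d\theta^\alpha=\theta^\beta\wedge\phi_{\beta\alpha}+\theta\wedge(in\theta^\alpha+p\theta^{\bar\alpha}).$$
These forms define a CR contact metric structure on the unit tangent bundle, with $A=pI$ and $\omega=\phi-in\theta I$. Thus (2.4) holds, and (2.6) gives (2.5) with $r=n^2$. The metric is never Einstein, since $2n^2-2>2n-2p^2$.

## 3. Local structure of the torsion

Assume (2.4). At any point we can choose the frame so that $A=\operatorname{diag}(p_1,\dots,p_n)$, where $p_\alpha\ge0$ are the singular values of $A$. An index on $p$ never causes a summation. Write
$$X_{\alpha\beta\gamma}=A_{\alpha\beta,\gamma},\qquad Y_{\alpha\beta\gamma}=A_{\alpha\beta,\bar\gamma}.$$

**Lemma 3.1.** *The singular values of $A$ are constant on $M$. In a diagonalizing frame:*

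*(a) $p_\gamma Y_{\alpha\beta\gamma}$ is totally symmetric.*

*(b) If $p_\alpha=p_\beta$ and $p_\alpha,p_\gamma$ are not both zero, then $Y_{\alpha\beta\gamma}=-\bar X_{\alpha\beta\gamma}$.*

*(c) If $p_\alpha,p_\beta,p_\gamma$ are pairwise distinct, then $X_{\alpha\beta\gamma}=Y_{\alpha\beta\gamma}=0$.*

*Proof.* Apply (2.3) to $A$ and use $A_{\alpha\beta,0}=2inA_{\alpha\beta}$:
$$X_{\alpha\beta\gamma,0}=2inX_{\alpha\beta\gamma}-p_\gamma Y_{\alpha\beta\gamma}+p_\beta Y_{\alpha\gamma\beta}+p_\alpha Y_{\beta\gamma\alpha},\tag{3.1}$$
$$Y_{\alpha\beta\gamma,0}=2inY_{\alpha\beta\gamma}-p_\gamma X_{\alpha\beta\gamma}-p_\beta\bar Y_{\beta\gamma\alpha}-p_\alpha\bar Y_{\alpha\gamma\beta}.\tag{3.2}$$
The left side of (3.1) is totally symmetric. The right side is a totally symmetric expression minus $2p_\gamma Y_{\alpha\beta\gamma}$. This proves (a).

So the tensor $Y_{\alpha\beta\rho}A_{\rho\gamma}$ is totally symmetric, and so is its $T$-derivative. By (3.2), that derivative is a totally symmetric expression minus
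$$S_{\alpha\beta\gamma}:=p_\gamma^2X_{\alpha\beta\gamma}-p_\alpha p_\beta\bar Y_{\alpha\beta\gamma}.$$
Hence $S$ is totally symmetric. If $p_\alpha=p_\beta$, then (a) gives
$$0=S_{\alpha\beta\gamma}-S_{\beta\gamma\alpha}=(p_\gamma^2-p_\alpha^2)(X_{\alpha\beta\gamma}+\bar Y_{\alpha\beta\gamma}).$$
This proves (b) when $p_\gamma\ne p_\alpha$.

For (c), suppose first that all three values are positive. The number $c=p_\alpha p_\beta p_\gamma^2\bar Y_{\alpha\beta\gamma}$ is symmetric in the three indices, by (a). The symmetry of $S$ says that the function $s\mapsto sX_{\alpha\beta\gamma}-c/s$ takes the same value at $p_\alpha^2,p_\beta^2,p_\gamma^2$. This forces $X_{\alpha\beta\gamma}=c=0$.

If one value is zero, relabel so that it is $p_\gamma$. Then (a) gives $Y_{\beta\gamma\alpha}=Y_{\alpha\gamma\beta}=0$, and the symmetry of $S$ gives
$$p_\alpha^2X_{\alpha\beta\gamma}=p_\beta^2X_{\alpha\beta\gamma}=-p_\alpha p_\beta\bar Y_{\alpha\beta\gamma}.$$
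So these components vanish too, which proves (c).

It remains to prove constancy and the last case of (b). Contracting $\beta$ with $\gamma$ in (3.2) and using $Y_{\alpha\beta\beta}=0$ gives $Z_\alpha|A|^2=0$. Work on the dense open set where the eigenvalues of $A\bar A$ have locally constant multiplicities, and hence are smooth. If $p_\alpha=p_\beta=p$, differentiating $A\bar A$ gives
$$\delta_{\alpha\beta}\,Z_\gamma(p^2)=p\,(X_{\alpha\beta\gamma}+\bar Y_{\alpha\beta\gamma}).\tag{3.3}$$
The right side vanishes if $p=0$ or $p_\gamma\ne p$.

Suppose $p_\gamma=p>0$. By (a), the right side of (3.3) is totally symmetric on this eigenspace. If $p$ has multiplicity at least two, it follows that $Z_\gamma(p^2)=0$. If $p$ is simple, then $Z_\gamma$ annihilates $|A|^2$ and all the other eigenvalues, so again $Z_\gamma(p^2)=0$.

The contact distribution is bracket generating, so the eigenvalues are locally constant on our dense open set. The smooth functions $\operatorname{tr}(A\bar A)^k$ are therefore constant on $M$, and so are the singular values. Now (3.3) holds everywhere and gives the last case of (b). ∎

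Suppose $A\ne0$. Fix a singular value $p>0$, of multiplicity $\nu$, and put $m=n-\nu$. Let $j,k,l$ denote the indices with singular value $p$, and $a,b$ the others. By Lemma 3.1 there are smooth local frames in which $A$ is a constant diagonal matrix. In such frames the $Z_j$ are determined up to $O(\nu)$.

**Lemma 3.2.** *In such a frame, put $H_{jk\gamma}=X_{jk\gamma}/p$. There are real 1-forms $\phi_{jk}=-\phi_{kj}$ and functions $B_{jab}$ such that*
$$\omega_{jk}=\phi_{jk}-i\operatorname{Im}(H_{jk\gamma}\theta^\gamma)-in\delta_{jk}\theta,\tag{3.4}$$
$$\omega_{ja}=\bar H_{jka}\theta^{\bar k}+B_{jab}\theta^b,\qquad H_{kkj}=B_{jaa}.\tag{3.5}$$

*Proof.* Since the components of $A$ are constant,
$$-p_\beta\omega_{\alpha\beta}-p_\alpha\omega_{\beta\alpha}=X_{\alpha\beta\gamma}\theta^\gamma+Y_{\alpha\beta\gamma}\theta^{\bar\gamma}+2inA_{\alpha\beta}\theta.\tag{3.6}$$
With Lemma 3.1(b), this determines the symmetric part of $\omega_{jk}$ and gives (3.4).

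For $(\alpha,\beta)=(j,a)$ put $q=p_a$. Solving (3.6) together with its conjugate gives
$$(p^2-q^2)\,\omega_{ja}=(p\bar Y_{ja\gamma}+qX_{ja\gamma})\theta^\gamma+(p\bar X_{ja\gamma}+qY_{ja\gamma})\theta^{\bar\gamma}.$$
By (a) and (b), $pY_{jak}=qY_{jka}=-q\bar X_{jka}$. Hence the coefficient of $\theta^k$ in $\omega_{ja}$ is zero, and that of $\theta^{\bar k}$ is $\bar H_{jka}$. The coefficient of $\theta^{\bar b}$ vanishes by (c) if $p_b\ne q$. If $p_b=q$, it vanishes because $qY_{jab}=pY_{abj}=-p\bar X_{jab}$.

Finally, (3.6) now gives $Y_{jab}=p\bar B_{jab}$. So the equation $Y_{j\beta\beta}=0$ becomes $H_{kkj}=B_{jaa}$. ∎

If $m=0$, then $H$ is trace-free and $\operatorname{tr}\omega=-in^2\theta$. By (2.6), the metric is then η-Einstein with $r=n^2$.

## 4. Proof of Theorem A

Sasakian manifolds and the spaces $U_{n,p}$ satisfy (2.4). Conversely, assume (2.4) and $A\ne0$, and keep the notation of Lemma 3.2.

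### Step 1. Two foliations

Fix $\zeta\in\{1,i\}$ and write $\theta^j=\zeta(x^j+iy^j)$ with real 1-forms $x^j,y^j$. Define
$$K_{jkl}=\operatorname{Re}(\zeta H_{jkl}),\qquad t_j=K_{kkj},\qquad b^j_{ab}=\tfrac12(\bar\zeta\bar B_{jab}+\zeta B_{jba}).$$
The tensor $K$ is totally symmetric. The $m\times m$ matrices $b^j$ are Hermitian, and $\operatorname{tr}b^j=t_j$ by (3.5). Also put
$$\sigma=i\theta^a\wedge\theta^{\bar a},\qquad \beta^j=ib^j_{ab}\,\theta^a\wedge\theta^{\bar b},\qquad \Gamma_{kj}=\phi_{kj}+K_{jkl}x^l+\operatorname{Re}(H_{jka}\theta^a).$$

Substituting Lemma 3.2 into (2.1) gives
$$d\theta^j=\theta^k\wedge\big(\phi_{kj}+\operatorname{Re}(H_{jka}\theta^a)\big)+\tfrac12\bar H_{jkl}\,\theta^k\wedge\theta^{\bar l}-\bar B_{jab}\,\theta^a\wedge\theta^{\bar b}+\theta\wedge(in\theta^j+p\theta^{\bar j}).$$
The part of $\theta^k\wedge\theta^{\bar l}$ that is symmetric in $k,l$ equals that of $2i\,y^k\wedge x^l$. Let $\mathcal J$ be the algebraic ideal generated by $\theta$ and the $y^j$. Let $\mathcal I$ be the one generated by $\mathcal J$ and the $\theta^a,\theta^{\bar a}$. Then
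$$d\theta=2x^j\wedge y^j+\sigma,\tag{4.1}$$
$$dy^j=y^k\wedge\Gamma_{kj}+\theta\wedge(nx^j-\zeta^2p\,y^j)+\beta^j,\tag{4.2}$$
$$d\theta^a\equiv\theta^b\wedge\Lambda_{ba}\pmod{\mathcal J},\qquad\text{where }\Lambda_{ba}=\omega_{ba}-B_{jab}\theta^j,\tag{4.3}$$
$$dx^j\equiv x^k\wedge\phi_{kj}\pmod{\mathcal I}.\tag{4.4}$$

By (4.1)–(4.3), $d\mathcal I\subset\mathcal I$. So $\mathcal I$ defines a foliation of dimension $\nu$. It is globally defined, since its tangent bundle is the eigenbundle of $\tau$ for the eigenvalue $\zeta^2p$.

Let $L$ be a leaf with the induced metric. The $x^j$ form an orthonormal coframe of $L$, and by (4.4) the $\phi_{kj}$ are its Levi-Civita forms. Both $K$ and $t=t_jx^j$ are globally defined tensors on $L$.

### Step 2. Equations on a leaf

Differentiate (4.2) and reduce modulo $\theta$ and $\mathcal I^2$, noting that $d\beta^j\in\mathcal I^2$. The coefficient of $y^k$ gives, on $L$,
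$$d\Gamma_{kj}-\Gamma_{kl}\wedge\Gamma_{lj}=-2n\,x^k\wedge x^j .$$
On $L$ we have $\Gamma_{kj}=\phi_{kj}+K_{jkl}x^l$. The symmetric part of the equation says that $\nabla^LK$ is totally symmetric. The skew part gives the sectional curvature of $L$. For orthonormal $v,w$, viewing $K$ as a vector-valued bilinear form,
$$\sec(v,w)=2n+|K(v,w)|^2-\langle K(v,v),K(w,w)\rangle.\tag{4.5}$$
Thus, for a unit vector $v$ and $K_v=K(v,\cdot)$,
$$\operatorname{Ric}^L(v,v)=2n(\nu-1)+|K_v|^2-t(K(v,v)).\tag{4.6}$$

Next differentiate (4.1) and (4.2) and reduce modulo $\mathcal J$:
$$d\sigma\equiv2x^j\wedge\beta^j,\qquad d\beta^j\equiv-\Gamma_{kj}\wedge\beta^k-n\,x^j\wedge\sigma .$$
Expand the left sides using (4.3), and compare the coefficients of $x^l\wedge\theta^a\wedge\theta^{\bar b}$. This gives the matrix equations on $L$
$$-(\Lambda+\Lambda^*)=2x^kb^k,\qquad db^j-\Lambda b^j-b^j\Lambda^*=-\Gamma_{kj}b^k-n\,x^jI_m .$$
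Take the trace of the second equation and use the first. For a unit vector $v$ and $b_v=x^j(v)b^j$, we obtain
$$(\nabla^L_vt)(v)=-t(K(v,v))-2\operatorname{tr}(b_v^2)-nm.\tag{4.7}$$
This also holds when $m=0$, since then $t=0$.

Subtract (4.7) from (4.6). The terms $t(K(v,v))$ cancel. Since $t(v)=\operatorname{tr}K_v$, we have $|K_v|^2\ge t(v)^2/\nu$, and so
$$\operatorname{Ric}^L(v,v)\ge(\nabla^L_vt)(v)+\frac{t(v)^2}{\nu}+c,\qquad c=n(2\nu-2+m)>0.\tag{4.8}$$

### Step 3. The leaves are compact, and $m=0$

Since $M$ is complete, every leaf is complete in its induced metric. Take a unit-speed minimizing geodesic $\gamma:[0,\ell]\to L$. Put $h=t(\gamma')$ and $\varphi(s)=\sin(\pi s/\ell)$. The second variation formula, (4.8) and an integration by parts give
$$(\nu-1)\int\varphi'^2\ \ge\ \int\operatorname{Ric}^L(\gamma',\gamma')\varphi^2\ \ge\ \int\Big(-2h\varphi\varphi'+\frac{h^2\varphi^2}{\nu}+c\varphi^2\Big)\ \ge\ \int\big(c\varphi^2-\nu\varphi'^2\big).$$
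For $\nu=1$ the first inequality is trivial. It follows that $\ell^2\le(2\nu-1)\pi^2/c$. So $L$ has bounded diameter and is compact.

The trace of (4.7) is
$$\operatorname{div}_Lt=-|t|^2-2\sum_j\operatorname{tr}\big((b^j)^2\big)-nm\nu .$$
Integrating over $L$ gives $m=0$. Hence $\nu=n$ and $t=0$.

### Step 4. The tensor $H$ vanishes

This is the classical maximum principle argument for affine spheres. Let $\kappa_1\ge0$ be the maximum of $K(v,v,v)$ on the unit tangent bundle of $L$, attained at $e_1$. By the first and second derivative tests in the fibre, $e_1$ extends to an orthonormal basis with
$$K(e_1,e_j)=\kappa_je_j\quad\text{(no sum)},\qquad \kappa_1\ge2\kappa_j\ \text{ for } j>1.$$
Moreover $\sum_j\kappa_j=0$, since $t=0$.

Extending $e_1$ by radial parallel transport shows that $(\Delta K)(e_1,e_1,e_1)\le0$, where $\Delta=\operatorname{tr}(\nabla^L)^2$. Since $\nabla^LK$ is totally symmetric and trace-free, the Ricci identity and (4.5) give
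$$\begin{aligned}(\Delta K)(e_1,e_1,e_1)&=\sum_{j>1}(\kappa_1-2\kappa_j)\sec(e_1,e_j)\\&=\sum_{j>1}(\kappa_1-2\kappa_j)(2n+\kappa_j^2-\kappa_1\kappa_j)\\&=2n(n+1)\kappa_1+\kappa_1^3+\sum_{j>1}\kappa_j^2(3\kappa_1-2\kappa_j).\end{aligned}$$
Every term in the last line is nonnegative. So $\kappa_1=0$, and $K=0$. This holds on every leaf, for both $\zeta=1$ and $\zeta=i$. Therefore $H=0$ on $M$.

### Step 5. Identification

We now have $A=pI$ and $\omega=\phi-in\theta I$. The symmetric part of (2.2) gives
$$R_{\alpha\bar\beta\gamma\bar\delta}+R_{\beta\bar\alpha\gamma\bar\delta}=2n\,\delta_{\alpha\beta}\delta_{\gamma\delta}.$$
An array that is symmetric in $\alpha,\gamma$ and skew in $\alpha,\beta$ vanishes. So the only solution is
$$R_{\alpha\bar\beta\gamma\bar\delta}=n(\delta_{\alpha\beta}\delta_{\gamma\delta}+\delta_{\alpha\delta}\delta_{\beta\gamma}-\delta_{\alpha\gamma}\delta_{\beta\delta}).$$

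Consider the $O(n)$-bundle of frames in which $A=pI$. By (2.1) and (2.2), its coframe $(\theta,\theta^\alpha,\theta^{\bar\alpha},\phi_{\alpha\beta})$ has constant structure coefficients, depending only on $n$ and $p$. The same equations hold for $U_{n,p}$. By Cartan's equivalence theorem the two coframes are locally equivalent. The equivalences preserve the fibres $\theta=\theta^\alpha=0$, so they descend to local isomorphisms from $M$ to $U_{n,p}$.

This proves the classification, and statement 1 follows. No $U_{n,p}$ is Einstein, so in the Einstein case $A=0$ and $\operatorname{Ric}=2ng$. Myers' theorem then gives compactness. ∎

## 5. Proof of Theorem B

The construction is a variant of the Calabi ansatz in which the metric changes along the Reeb flow.

Let $(N,g_N)$ be a Ricci-flat Kähler manifold of complex dimension $n-1$, for example $\mathbb C^{n-1}$. After shrinking $N$, write $g_N=\sum_{a=2}^n|\xi^a|^2$, where the $\xi^a$ are $(1,0)$-forms and $\Upsilon=\xi^2\wedge\dots\wedge\xi^n$ is closed. Choose a real 1-form $\varrho$ on $N$ with $d\varrho=i\xi^a\wedge\bar\xi^a$.

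On $M=\mathbb R_t\times(0,1)_x\times\mathbb R_s\times N$ put $\vartheta=ds+\varrho$, and define $F(x)>0$ by
$$F^2=\frac{2(1-x^{n+1})}{(n+1)\,x^{n-1}} .$$
Let $z(t)$ be the solution of
$$\dot z=inz+p\bar z,\qquad z(0)=(2n)^{-1/2}.$$
Then $\ddot z=(p^2-n^2)z$, so $\operatorname{Im}(\bar z\dot z)$ is constant and equal to $\frac12$. Define
$$\theta=dt+x\vartheta,\qquad \theta^1=\frac{z}{F}\,dx+\dot zF\,\vartheta,\qquad \theta^a=\sqrt x\,\xi^a .$$
The metric is
$$g=(dt+x\vartheta)^2+\Big|\frac{z}{F}\,dx+\dot zF\,\vartheta\Big|^2+x\,g_N.\tag{5.1}$$

We have $i\theta^1\wedge\theta^{\bar1}=dx\wedge\vartheta$. Hence $d\theta=i\theta^\alpha\wedge\theta^{\bar\alpha}$ and $T=\partial_t$. Next,
$$\Psi=x^{\frac{n-1}2}\Big(\frac zF\,dt\wedge dx+\dot zF\,dt\wedge\vartheta-\frac{xz}F\,dx\wedge\vartheta\Big)\wedge\Upsilon .$$
Since $d\vartheta\wedge\Upsilon=0$,
$$d\Psi=-\dot z\,\Big(\big(x^{\frac{n-1}2}F\big)'+\frac{x^{\frac{n+1}2}}{F}\Big)\,dt\wedge dx\wedge\vartheta\wedge\Upsilon .$$
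This vanishes because $(x^{n-1}F^2)'=-2x^n$. So Lemma 2.2 applies. For $n=2$, the structure is contact-hypo.

Both $z$ and $\dot z$ solve the same real-linear equation, so
$$\mathcal L_T\theta^1=in\theta^1+p\theta^{\bar1},\qquad \mathcal L_T\theta^a=0 .$$
Comparison with (2.1) gives
$$A=\operatorname{diag}(p,0,\dots,0),\qquad \omega(T)=\operatorname{diag}(-in,0,\dots,0).$$
Therefore $A_{\alpha\beta,0}=2inA_{\alpha\beta}$, and the function in Lemma 2.2 is $f=n$. That lemma gives $R_{\alpha\bar\beta}=n\delta_{\alpha\beta}$ and $A_{\alpha\beta,\bar\beta}=0$.

By Lemma 2.1, the metric (5.1) is η-Einstein with $\lambda=2n-2$ and $\operatorname{Ric}(T,T)=2n-2p^2$. It is not Sasakian, since $A\neq0$. ∎

## 6. Proof of Theorem C

Let $n=2$, and let $p\ge q\ge0$ be the singular values of $A$, with $p>0$. If $p=q$, then $r=4$ by the end of §3, so $\lambda=6$. Such a metric is not Einstein, since $\operatorname{Ric}(T,T)<4$.

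Assume from now on that $p>q$. We show that $q=0$ and $r=2$.

### Step 1. Structure equations

Use a frame as in Lemma 3.2, and put
$$w=\theta^1,\quad u=\theta^2,\quad P=-\bar B_{122},\quad Q=\bar H_{112},\quad \chi=-\bar Pw+\bar Qu .$$
We may assume that
$$\omega_{12}=Q\bar w-\bar Pu,\qquad \omega_{11}=-i\operatorname{Im}\chi-2i\theta,\qquad \omega_{22}=i\operatorname{Im}\chi-i(r-2)\theta .$$
The first two equations are Lemma 3.2. If $q>0$, the same lemma applied to $q$ gives $\omega_{22}=i\operatorname{Im}\chi-2i\theta$, and (2.6) then gives $r=4$. If $q=0$, we may multiply $u$ by any phase. Since $\operatorname{tr}\omega+ir\theta$ is closed, a local choice of phase makes it vanish.

Put
$$\beta=\bar Pw+P\bar w,\qquad \gamma=\bar Qu+Q\bar u,\qquad L_1z=2iz+p\bar z,\qquad L_2z=i(r-2)z+q\bar z .$$
Then (2.1) becomes
$$\begin{aligned}dw&=\theta\wedge L_1w-\tfrac12\gamma\wedge w+P\,(u\wedge\bar u-\tfrac12w\wedge\bar w),\\ du&=\theta\wedge L_2u-\tfrac12\beta\wedge u+Q\,(w\wedge\bar w-\tfrac12u\wedge\bar u).\end{aligned}\tag{6.1}$$
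In particular,
$$d(u\wedge\bar u)=-d(w\wedge\bar w)=\gamma\wedge w\wedge\bar w-\beta\wedge u\wedge\bar u.\tag{6.2}$$

Congruences below are modulo $\theta$. Define horizontal 1-forms $\varepsilon,\varepsilon'$ by
$$dP\equiv\tfrac32P(\beta+\gamma)-iL_1w+\varepsilon,\qquad dQ\equiv\tfrac32Q(\beta+\gamma)-iL_2u+\varepsilon'.\tag{6.3}$$
Then $d\gamma\equiv\beta\wedge\gamma+\varepsilon'\wedge\bar u+\bar\varepsilon'\wedge u$. With this and (6.2), the horizontal part of $d^2w=0$ reduces to
$$\varepsilon\wedge(u\wedge\bar u-\tfrac12w\wedge\bar w)=\tfrac12(\varepsilon'\wedge\bar u+\bar\varepsilon'\wedge u)\wedge w .$$
The equation $d^2u=0$ gives the same relation with $(w,\varepsilon)$ and $(u,\varepsilon')$ exchanged. Comparing coefficients, we find
$$\varepsilon=ic_0w+c_1u+c_2\bar u,\qquad \varepsilon'=ic_0u-\bar c_1w-c_2\bar w,\tag{6.4}$$
for a real function $c_0$ and complex functions $c_1,c_2$.

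### Step 2. An overdetermined system

Fix $y\in\mathbb C$. Let $V,W$ be the real horizontal vector fields with
$$w(V)=1,\quad u(V)=0,\qquad w(W)=0,\quad u(W)=y .$$
Define real functions $f,h,\psi$ and a real constant $b$ by
$$f=\beta(V),\qquad h=\gamma(W),\qquad \psi=2\operatorname{Re}(c_1y+c_2\bar y),\qquad b=2\operatorname{Im}(\bar y\,L_2y).$$
By (6.1), $[V,W]=\frac12(fW-hV)$. By (6.3) and (6.4),
$$Vf=\tfrac32f^2+4,\qquad Wf=\tfrac32fh+\psi,\qquad Vh=\tfrac32fh-\psi,\qquad Wh=\tfrac32h^2+b.\tag{6.5}$$
Applying the bracket relation to $f$ and to $h$ gives
$$V\psi=5f\psi-8h,\qquad W\psi=5h\psi+2bf.\tag{6.6}$$
Applying it to $\psi$ gives
$$5\psi^2+16h^2+4bf^2=8b.\tag{6.7}$$
Differentiate (6.7) along $V$ and along $W$, and simplify using (6.7) itself. With $S=5\psi^2+8b$, the results are
$$fS=16h\psi,\qquad hS=-4bf\psi.\tag{6.8}$$

By the first equation in (6.5), the open set $\{f\ne0\}$ is dense. On this set, (6.8) gives
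$$(5\psi^2+8b)^2+64b\psi^2=0 .$$
This forces $b\le0$, and it forces $\psi$ to be locally constant there. Then (6.6) gives $8h=5f\psi$, and (6.8) gives $S=10\psi^2$. Thus $8b=5\psi^2\ge0$, and so $b=0$. By (6.7), $h=0$ as well.

Since $y$ was arbitrary and $b=2(r-2)|y|^2+2q\operatorname{Im}(\bar y^2)$, we conclude that
$$r=2,\qquad q=0,\qquad Q=0 .$$
In particular $\lambda=2$.

### Step 3. The Einstein case

The Einstein condition now reads $4-2p^2=2$, so $p=1$.

Since $Q=0$ and $L_2=0$, equation (6.3) gives $\varepsilon'=0$, and then (6.4) gives $\varepsilon=0$. The coefficient of $\theta\wedge u\wedge\bar u$ in $d^2w=0$ gives $TP=2iP-\bar P$. Hence
$$dP=\tfrac32P\beta-iL_1w+(2iP-\bar P)\theta .$$
So the structure functions in (6.1), and their derivatives, are universal functions of $P$. By Cartan's equivalence theorem, the germ of the coframe at a point is determined up to diffeomorphism by the value of $P$ there. The set $\{P\ne0\}$ is dense, because $f=2\operatorname{Re}P$.

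Now consider the example (5.1) with $n=2$, $p=1$ and $N=\mathbb C$. Equation (6.2) gives $\beta=-dx/x$, and therefore $P=i\dot zF/x$. The curve $\dot z(t)$ is an ellipse centred at the origin, and $F/x$ takes every positive value on $(0,1)$. So every nonzero value of $P$ occurs in the example. It follows that $M$ is locally isomorphic to the example at every point where $P\ne0$. ∎

## References

[ADM] V. Apostolov, T. Drăghici, A. Moroianu, *The odd-dimensional Goldberg conjecture*, Math. Nachr. 279 (2006), 948–952.

[AFFU] L. C. de Andrés, M. Fernández, A. Fino, L. Ugarte, *Contact 5-manifolds with SU(2)-structure*, arXiv:0706.0386.

[BG] C. P. Boyer, K. Galicki, *Einstein manifolds and contact geometry*, Proc. Amer. Math. Soc. 129 (2001), 2419–2430.

[BKP] D. E. Blair, T. Koufogiorgos, B. J. Papantoniou, *Contact metric manifolds satisfying a nullity condition*, Israel J. Math. 91 (1995), 189–214.

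[BKS] D. E. Blair, T. Koufogiorgos, R. Sharma, *A classification of 3-dimensional contact metric manifolds with Qφ = φQ*, Kodai Math. J. 13 (1990), 391–401.

[BV] L. Bedulli, L. Vezzoni, *Torsion of SU(2)-structures and Ricci curvature in dimension 5*, arXiv:math/0702790.

[Ca] E. Calabi, *Complete affine hyperspheres I*, Symposia Mathematica X, Academic Press, 1972, 19–38.

[CM] B. Cappelletti-Montano, *Einstein contact metrics with integrable CR structure*, arXiv:2611.18263.

[L] J. M. Lee, *Pseudo-Einstein structures on CR manifolds*, Amer. J. Math. 110 (1988), 157–178.

[LW] S.-Y. Li, X. Wang, *An Obata-type theorem in CR geometry*, arXiv:1207.4033.

[Q] Z. Qian, *Estimates for weighted volumes and applications*, Quart. J. Math. Oxford 48 (1997), 235–242.

[W] S. M. Webster, *Pseudo-Hermitian structures on a real hypersurface*, J. Differential Geom. 13 (1978), 25–41.
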